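\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\edd}{\epsilon_{dd}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\hq}{\hat{\mathbf{q}}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ka}{\bm{\kappa}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Anisotropic excitation spectrum of a trapped dipolar Bose gas at all wavelengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Bragg spectrum of a harmonically trapped dipolar condensate in the Thomas-Fermi limit without using the local density approximation (LDA). For any trap, any field orientation and $-1/2<\edd<1$, the hydrodynamic response is a sum of finite multiplets with universal Bessel weights. This gives a formula for the mean excitation energy which we prove to be the limit of Bogoliubov theory uniformly in the wave vector $q$, from the center-of-mass modes to free particles. In the hydrodynamic regime the relative error of the LDA is $O((qR)^{-3/2})$, with $R$ the cloud radius, and this exponent is optimal. For weak dipoles in an isotropic trap we obtain the whole crossover of the anisotropy. Relative to its bulk value, it grows as $0.059\,(qR)^2$ and saturates as $1-6.03\,(qR)^{-3/2}+6.4\,(qR)^{-2}$.
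\end{abstract}

\maketitle

Dipole-dipole interactions (DDIs) give a Bose-Einstein condensate (BEC) a preferred direction. Experiments with Chromium, Dysprosium and Erbium have traced its consequences from the shape of the cloud to rotons, droplets and supersolids \cite{Review}. The most elementary one is that sound travels faster along the dipoles than across them \cite{Bismut}. An anisotropic critical velocity has since been observed \cite{Wenzel}, and the directional sound of supersolids is under active study \cite{Supersolid}. The speed of sound, however, is defined at long wavelength in an infinite medium, whereas it is measured in clouds a few wavelengths wide. In this paper we determine how the bulk anisotropy emerges from the discrete modes of a trapped cloud.

Bragg spectroscopy gives access to this question. Bismut \emph{et al.} \cite{Bismut} used it to measure the mean excitation energy of a Cr BEC for two orientations of the field. They found agreement with the local density approximation (LDA) \cite{Zambelli} at short wavelength, and a reduced anisotropy at long wavelength, which they reproduced by numerical simulation. Bulk theory now extends beyond the mean field \cite{Bulk}, and Bragg spectra have been measured with stronger dipoles \cite{Later}, but the response of a trapped dipolar BEC beyond the LDA has been obtained numerically \cite{Blakie}. In the Thomas-Fermi (TF) regime, the ground state is known exactly \cite{ODell} and mode frequencies can be computed in a polynomial basis \cite{Bijnen}. The hydrodynamic structure factor is known for contact interactions in an isotropic trap \cite{Wu}. Also for contact interactions, Fliesser and Graham \cite{Fliesser} showed that the Fourier transforms of the modes factorize into radial and angular parts in any harmonic trap. Here we show that DDIs preserve this factorization, and we obtain all line positions and strengths. We then derive the finite-size law of the anisotropy, and prove a formula which covers the entire range of wave vectors. We work throughout within zero-temperature Gross-Pitaevskii (GP) theory and linear response.

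For $N_{\rm at}$ atoms of mass $m$ and contact coupling $g$, we measure frequencies in units of the mean trap frequency $\omega_{\rm ho}$ and lengths in units of $\ell=(gN_{\rm at}/m\omega_{\rm ho}^2)^{1/5}$. Densities are normalized to one. The Bogoliubov frequency of a homogeneous gas of density $n$ is then
\begin{equation}
\omega_B(\bq,n)=q\left[V(\bq)\,n+h^2q^2/4\right]^{1/2},\qquad V(\bq)=1+\edd(3\cos^2\theta-1).
\label{bog}
\end{equation}
Here $\theta$ is the angle between $\bq$ and the dipoles, $\edd$ is the relative strength of the DDIs, and $h=\hbar/m\omega_{\rm ho}\ell^2\propto N_{\rm at}^{-2/5}$. We assume $-1/2<\edd<1$, so that $V$ lies between two positive constants. The letter $V$ also denotes the corresponding Fourier multiplier, and we set $v=V(\bq)$. The trap is $U=\frac12\br\cdot W\br$, where $W$ has eigenvalues $\omega_i^2>0$ and arbitrary axes. Constants $C$ depend only on $W$ and $V$. The ground state $\psi=\sqrt n$ obeys
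\begin{equation}
-\tfrac12h^2\nabla^2\psi+(U+Vn)\psi=\mu\psi .
\label{gp}
\end{equation}
It is unique and positive \cite{Bao}, and it is smooth and rapidly decreasing by elliptic regularity and harmonic confinement. The TF limit is $h\to0$.

At $h=0$ the density is the inverted parabola \cite{ODell,Bijnen}
\[
n_*=n_0(1-y^2)_+,\qquad \mathbf y=R^{-1}\br,\qquad n_0=15/(8\pi\det R),
\]
where $R$ is the symmetric matrix of TF radii. We need this profile to be the absolute minimum of the energy, which follows from a plane-wave argument of the kind used in \cite{Mateu}. For unit vectors $\ka$ define
\begin{equation}
M(\ka)=V(R^{-1}\ka),\qquad A(\ka)=2n_0|R^{-1}\ka|^2,
\label{MA}
\end{equation}
and let $\langle\cdot\rangle$ be the average over $\ka$. The Radon inversion formula gives
\[
Vn_*=n_0\left\langle M(\ka)\,(1-3t^2)\,\mathbf 1_{|t|<1}\right\rangle,\qquad t=\ka\cdot\mathbf y .
\]
Thus $U+Vn_*$ is an even quadratic polynomial inside the cloud, and lies above this polynomial outside. The energy has a minimum with respect to $R$, since its two terms are comparable to ${\rm tr}R^2$ and $1/\det R$. Stationarity under all linear deformations makes the polynomial a constant $\mu_*$. Hence $U+Vn_*\ge\mu_*$, with equality in the cloud, and
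\begin{equation}
W=6n_0R^{-1}\langle M\,\ka\ka^{T}\rangle R^{-1}.
\label{radii}
\end{equation}
The TF energy of any normalized density $n$ exceeds that of $n_*$ by
\begin{equation}
\int(U+Vn_*-\mu_*)\,n+\tfrac12\big(n-n_*,V(n-n_*)\big)\ \ge\ \|n-n_*\|_2^2/C .
\label{excess}
\end{equation}

To describe the Bragg response, we write the linearized GP equation for the displacement field $\bu$. Its Lagrangian is $\frac12\int n|\dot\bu|^2-\frac12\cE[\rho]$, with
\begin{equation}
\rho=\nabla\cdot(n\bu),\qquad \cE[\rho]=(\rho,V\rho)+\frac{h^2}{4}\int n\left|\nabla(\rho/n)\right|^2 .
\label{form}
\end{equation}
This is equivalent to the Bogoliubov equations. Hydrodynamics is the case $h=0$, $n=n_*$, with $\rho$ square integrable over all space. For modes $\bu_j$ of frequency $\omega_j$, orthonormal with weight $n$, put
\[
\nu_\bq(\omega)=\sum_j\Big|\int n\,\bu_j\cdot\hq\,e^{-i\bq\cdot\br}\Big|^2\delta(\omega-\omega_j).
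\]
This distribution has total weight one, which is the $f$-sum rule. The dynamic structure factor per atom is $S(\bq,\omega)=hq^2\nu_\bq(\omega)/2\omega$. The quantity studied in \cite{Bismut} is the mean frequency $\bar\omega_h=\int\omega S\,d\omega/\int S\,d\omega$. It satisfies
\begin{equation}
\frac1{\bar\omega_h(\bq)}=\int\frac{\nu_\bq\,d\omega}{\omega}=\frac2\pi\int_0^\infty G(s)\,ds,
\label{mean}
\end{equation}
where, by the spectral theorem,
\begin{equation}
G(s)=\int\frac{\nu_\bq\,d\omega}{\omega^2+s^2}
=\sup_{\bu}\Big\{2\,{\rm Re}\!\int n\,\bu\cdot\hq\,e^{-i\bq\cdot\br}-s^2\!\int n|\bu|^2-\cE[\rho]\Big\}.
\label{var}
\end{equation}

The LDA replaces eq.~(\ref{mean}) by $1/\omega_{\rm LDA}=\int n_*/\omega_B(\bq,n_*)$. For $hq\ll1$ this gives $\omega_{\rm LDA}=c_\theta q$, with $c_\theta=\frac{32}{15\pi}(vn_0)^{1/2}$. Our main result is that, as $h\to0$,
\begin{equation}
\bar\omega_h(\bq)=\omega_{\rm LDA}(\bq)\;\frac{\bar\omega_0(\bq)}{c_\theta\,q}\;\big[1+o(1)\big]\qquad\text{uniformly for all }\bq\neq0,
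\label{main}
\end{equation}
where the hydrodynamic mean frequency $\bar\omega_0$ is given by eq.~(\ref{exactmean}) below. We first calculate $\bar\omega_0$ and its anisotropy, and then prove eq.~(\ref{main}).

The hydrodynamic modes are gradients, $\bu=\nabla\phi$, with $BK\phi=\omega^2\phi$. Here $K=-\nabla\cdot n_*\nabla$, and $B$ is the operator $V$ restricted to the cloud. Let $\mathcal H_N$ be the span of the spherical harmonics $Y_{lm}$ with $l=N,N-2,\dots\ge0$, with scalar product $\langle f^*f'\rangle$. The map
\[
Z_NY_{lm}=y^l\,P^{(0,\,l+1/2)}_{(N-l)/2}(2y^2-1)\,Y_{lm}(\hat{\mathbf y}),
\]
where $P$ is a Jacobi polynomial, sends $\mathcal H_N$ onto the polynomials of degree $N$ that are orthogonal in the unit ball to all lower degrees. We use two classical properties of these Zernike polynomials: $Z_Nf=f$ on the unit sphere, and
\begin{equation}
\int_{y<1}e^{-i\bk\cdot\mathbf y}\,Z_Nf\,d^3y=4\pi(-i)^N\,\frac{j_{N+1}(k)}{k}\,f(\hat\bk),
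\label{zern}
\end{equation}
with $j_L$ a spherical Bessel function.

By eq.~(\ref{zern}), a matrix element of $B$ between degrees $N$ and $N'$ is the product of a radial and an angular integral. The radial integral $\int_0^\infty j_{N+1}j_{N'+1}\,dk$ vanishes when $N-N'$ is even and nonzero. The angular integral vanishes when $N-N'$ is odd, because $M$ is even. Therefore $B$ is block diagonal, and its block $B_N$ is multiplication by $M$ followed by projection on $\mathcal H_N$.

The operator $K$ is symmetric and does not raise the degree, so it is block diagonal too. Its blocks can be read off at $y=1$, where $n_*$ vanishes and $K$ reduces to $A\,\partial_y+\frac12\nabla_SA\cdot\nabla_S$, with $\nabla_S$ the gradient on the sphere. There $\partial_yZ_NY_{lm}=w_l^2Y_{lm}$, where
\[
w_l^2=\tfrac12\left[N(N+3)-l(l+1)\right]
\]
is Stringari's spectrum \cite{Stringari}. The function $A-\langle A\rangle$ is a spherical harmonic of degree two, so integrating by parts on the sphere gives
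\begin{equation}
(B_N)_{l'm',lm}=M_{l'm',lm},\qquad
(K_N)_{l'm',lm}=\tfrac12\big(w_l^2+w_{l'}^2+3\big)A_{l'm',lm}-\tfrac32\langle A\rangle\,\delta_{ll'}\delta_{mm'} .
\label{blocks}
\end{equation}
Here $M_{l'm',lm}$ and $A_{l'm',lm}$ are the matrix elements of the functions (\ref{MA}) between normalized harmonics. For $N\ge1$, let $f_{Nj}$ solve $B_NK_Nf_{Nj}=\omega_{Nj}^2f_{Nj}$, with $\langle f_{Nj}^*K_Nf_{Nk}\rangle=\delta_{jk}$. Since polynomials are dense, these are all the modes. They obey $\omega_{Nj}^2\ge N\min A\,\min M$.

The weight of a mode in $\nu_\bq$ is $|\int e^{-i\bq\cdot\br}K\phi|^2/(q^2\int n_*|\nabla\phi|^2)$. Put $Q=|R\bq|$ and $\ka_q=R\bq/Q$, so that $q^2=Q^2A(\ka_q)/2n_0$. Equation (\ref{zern}) then gives the complete spectrum:
\begin{equation}
\nu_\bq(\omega)=\sum_{N\ge1}p_N(Q)\sum_j\frac{|(K_Nf_{Nj})(\ka_q)|^2}{d_N\,A(\ka_q)}\,\delta(\omega-\omega_{Nj}),
\label{exact}
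\end{equation}
\[
p_N(Q)=15\,(2N+3)\,d_N\,\frac{j_{N+1}(Q)^2}{Q^4},\qquad
d_N=\sum_l(2l+1)w_l^2=\tfrac18N(N+1)(N+2)(N+3).
\]
The weights inside each multiplet add up to one. To see this, let $z_{\ka}(\ka')=\sum_l(2l+1)P_l(\ka\cdot\ka')$, which satisfies $\langle z_{\ka}f\rangle=f(\ka)$ on $\mathcal H_N$. Its gradient vanishes at $\ka'=\ka$, and therefore
\begin{equation}
\sum_j|(K_Nf_{Nj})(\ka)|^2=(K_Nz_{\ka})(\ka)=d_NA(\ka).
\label{diag}
\end{equation}
Multiplet $N$ thus carries the fraction $p_N(Q)$ of the $f$-sum rule, whatever the DDIs. The operator $J_N=\sum_j|K_Nf_{Nj}\rangle\langle K_Nf_{Nj}|/\omega_{Nj}$ is the unique positive solution of $J_NB_NJ_N=K_N$, and
\begin{equation}
\frac1{\bar\omega_0(\bq)}=\frac{15}{Q^4A(\ka_q)}\sum_{N\ge1}(2N+3)\,j_{N+1}(Q)^2\,\langle z_{\ka_q}J_Nz_{\ka_q}\rangle .
\label{exactmean}
\end{equation}
This series converges faster than exponentially at fixed $Q$.

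Two consequences hold at every allowed dipolar strength. First, eq.~(\ref{diag}) gives ${\rm tr}\,B_NK_N=d_N\langle MA\rangle$, while eq.~(\ref{radii}) gives $3\langle MA\rangle={\rm tr}\,W$. The dipolar shifts of the squared frequencies therefore cancel in every multiplet:
\begin{equation}
\sum_j\omega_{Nj}^2=\frac{N(N+1)(N+2)(N+3)}{24}\,\big(\omega_1^2+\omega_2^2+\omega_3^2\big).
\label{trace}
\end{equation}
Second, $p_1=1-Q^2/7+O(Q^4)$, and the modes with $N=1$ are the rigid oscillations along the trap axes. Hence $1/\bar\omega_0=\sum_i\hat q_i^2/\omega_i+O(Q^2)$, and the dependence on the field direction is $O(Q^2)$ at long wavelength.

At short wavelength we claim that, for $q\ge1$,
\begin{equation}
\left|\frac{q}{\bar\omega_0(\bq)}-\frac1{c_\theta}\right|\le C\,q^{-3/2}.
\label{rate}
\end{equation}
The two terms are $2/\pi$ times the integrals over $\sigma>0$ of $X=q^2G(\sigma q)$ and of $X_L=\int n_*/(vn_*+\sigma^2)$. Substituting $n_*\bu=q^{-2}\,\mathbf j\,e^{i\bq\cdot\br}$ in eq.~(\ref{var}) gives
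\begin{equation}
X=\sup_{\mathbf j}\Big\{2\,{\rm Re}\!\int\hq\cdot\mathbf j-\sigma^2\!\int\frac{|\mathbf j|^2}{n_*}-(\varrho,V_\bq\varrho)\Big\},\qquad \varrho=(\hq-i\nabla/q)\cdot\mathbf j,
\label{X}
\end{equation}
where $V_\bq$ is the multiplier $V(\bk+\bq)$. Let $\tau=\max(\sigma,q^{-1/2})$, and define
\[
\varphi=\frac{n_*}{vn_*+\tau^2},\qquad \eta=\frac{\tau^2-\sigma^2}{vn_*+\tau^2}
\]
in the cloud, both being zero outside. The volume of the cloud per unit interval of $n_*$ is bounded. It follows that $\|\nabla\varphi\|_2^2\le C/\tau^2$ and $\|\eta\|_2^2\le C\tau^2$. Since $\eta=0$ unless $\tau^2=1/q$,
\begin{equation}
q^{-2}\|\nabla\varphi\|_2^2+\|\eta\|_2^2\le C/(q\tau)^2 .
\label{err}
\end{equation}

For a lower bound on $X$ we take $\mathbf j=\hq\varphi$. The power spectrum of the real function $\varphi$ is even, and the even part of $(1+\hq\cdot\bk/q)^2V(\bk+\bq)$ is at most $v+Ck^2/q^2$. The last term in eq.~(\ref{X}) is thus at most $v\|\varphi\|_2^2+Cq^{-2}\|\nabla\varphi\|_2^2$. The local terms combine as
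\[
2\varphi-\frac{\sigma^2\varphi^2}{n_*}-v\varphi^2=\frac{n_*(1-\eta^2)}{vn_*+\sigma^2},
\]
so eq.~(\ref{err}) gives $X\ge X_L-C/(q\tau)^2$.

For an upper bound we use $(\varrho,V_\bq\varrho)\ge2\,{\rm Re}(\chi,\varrho)-(\chi,V_\bq^{-1}\chi)$ with $\chi=v\varphi+\eta$. In the cloud, which supports $\varrho$, the function $\chi=1-\sigma^2/(vn_*+\tau^2)$ is smooth up to the boundary. Integrating by parts and maximizing over $\mathbf j$ pointwise, we get
\[
X\le(\chi,V_\bq^{-1}\chi)+\sigma^{-2}\!\int_{\rm cloud} n_*\left[(1-\chi)^2+q^{-2}|\nabla\chi|^2\right].
\]
The even part of $1/V(\bk+\bq)$ is at most $1/v+C\min(1,k^2/q^2)$. By eq.~(\ref{err}), the first term is then at most $\|\chi\|_2^2/v+C/(q\tau)^2$. The gradient term is at most $C\sigma^2/q^2\tau^4$, and the local terms combine as
\[
\frac{\chi^2}{v}+\frac{n_*(1-\chi)^2}{\sigma^2}=\frac{n_*+\sigma^2\eta^2/v}{vn_*+\sigma^2}.
\]
Altogether $|X-X_L|\le C/(q\tau)^2$, and integration over $\sigma$ proves eq.~(\ref{rate}).

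We now turn to the relative shift $\Delta=2(\bar\omega_\parallel-\bar\omega_\perp)/(\bar\omega_\parallel+\bar\omega_\perp)$ between $\theta=0$ and $\theta=\pi/2$, introduced in \cite{Bismut}. Equation (\ref{exactmean}) gives it for any trap. It becomes fully explicit for an isotropic trap, to first order in $\edd$. Let $Y=3\cos^2\theta-1$, and let $x=qR_0$, with $R_0$ the radius at $\edd=0$. To first order, eq.~(\ref{radii}) leaves $n_0$ unchanged and gives
\[
M=1+\edd Y,\qquad A=1-\tfrac25\edd Y,\qquad Q=x\big(1+\tfrac15\edd Y\big),
\]
which includes the magnetostriction of the cloud. At $\edd=0$ the matrix $J_N$ is diagonal with entries $w_l$. Linearizing $J_NB_NJ_N=K_N$ with eq.~(\ref{blocks}) yields the correction
\[
(\delta J_N)_{l'm',lm}=-\edd\,Y_{l'm',lm}\,\frac{w_lw_{l'}+(w_l^2+w_{l'}^2+3)/5}{w_l+w_{l'}} .
\]
The matrix element of $Y$ between the $l$ and $l'$ parts of $z_{\ka}$ is $Y(\ka)\,t_{ll'}$, with $t_{ll'}=\frac12(2l+1)(2l'+1)\int_{-1}^1P_lP_2P_{l'}$. The nonzero values are
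\[
t_{ll}=\frac{l(l+1)(2l+1)}{(2l-1)(2l+3)},\qquad t_{l,l+2}=t_{l+2,l}=\frac{3(l+1)(l+2)}{2(2l+3)} .
\]
Therefore $\langle z_{\ka}J_Nz_{\ka}\rangle=a_N-\frac12\edd Yb_N$, where, with $w_\pm=w_l\pm w_{l'}$ and $l,l'$ running over $\mathcal H_N$,
\begin{equation}
a_N=\sum_l(2l+1)w_l,\qquad b_N=\sum_{l,l'}t_{ll'}\,\frac{7w_+^2-3w_-^2+12}{10\,w_+}.
\label{ab}
\end{equation}
Write $a(x)=\sum_N(2N+3)j_{N+1}(x)^2a_N$, and define $b(x)$ in the same way. Expanding eq.~(\ref{exactmean}) at fixed $x$, we find, up to $O(\edd^2)$,
\begin{equation}
\bar\omega_0=\frac{x^4}{15\,a(x)}\Big[1+\tfrac12\edd Y D(x)\Big],\qquad
\Delta=\tfrac32\edd D(x),\qquad
D=\frac ba+\frac45-\frac{2x}{5}\,\frac{a'}{a}.
\label{D}
\end{equation}
The LDA corresponds to $D=1$. The exact function has the limits
\begin{align}
D(x)&=\frac17\Big(\frac45-\frac{11\sqrt2}{105}-\frac{8\sqrt5}{75}\Big)x^2+O(x^4)\simeq0.059\,x^2, && x\to0,\label{small}\\
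D(x)&=1-\gamma\,x^{-3/2}+\tfrac{32}{5}\,x^{-2}+o(x^{-2}), && x\to\infty,\label{large}
\end{align}
where, with $\zeta$ the Riemann zeta function,
\[
\gamma=\frac{8\sqrt2\;\Gamma(7/4)}{\sqrt\pi\;\Gamma(9/4)}\Big(\frac32-\frac{39}{10}\,\zeta_*\Big)\simeq6.03,\qquad \zeta_*=(1-\sqrt2)\,\zeta(-\tfrac12)\simeq0.0861 .
\]
Equation (\ref{small}) follows from $p_2=x^2/7+O(x^4)$ and the values $a_1=3$, $b_1=12/5$, $a_2=\sqrt5+5\sqrt2$, $b_2=45\sqrt2/7$.

To derive eq.~(\ref{large}), we first expand $a_N$ in $\Lambda=N+3/2$. With $\Lambda_1=(\Lambda^2-2)^{1/2}$, we have $a_N=\sqrt2\sum\lambda(\Lambda_1^2-\lambda^2)^{1/2}$, summed over $\lambda=\Lambda-1,\Lambda-3,\dots>0$. We apply the Euler-Maclaurin formula with an algebraic end point \cite{Navot}, in which each power in the end-point expansion of the summand contributes its zeta-regularized sum. The integral gives $\Lambda_1^3/3\sqrt2$. The end $\lambda=0$ gives $\sqrt2\Lambda_1/48$ for either parity of $N$. The other end gives the Hurwitz terms $2\sqrt2\,\Lambda_1^{3/2}\zeta(-\frac12,\delta)-5\sqrt2\,\Lambda_1^{1/2}\zeta(-\frac32,\delta)$, with $\delta=(1+\Lambda_1-\Lambda)/2$. The remainder is $O(\Lambda^{-1/2})$. Hence, with a constant $\beta$ that we do not need,
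\begin{equation}
a_N=\frac{\Lambda^3-\Lambda}{3\sqrt2}+2\zeta_*\Lambda^{3/2}-\frac{5\sqrt2}{16}\,\Lambda+\beta\Lambda^{1/2}+O(\Lambda^{-1/2}).
\label{aN}
\end{equation}

There are three sums in $b_N$. The unrestricted sum of $t_{ll'}$ over $l'$ is $2l+1$, so
\[
\sum t_{ll'}w_+=2a_N-2t_{N,N+2}\sqrt N=2a_N-\tfrac32\Lambda^{3/2}+O(\Lambda^{1/2}).
\]
Next, $\sum t_{ll'}/w_+=\Lambda/\sqrt2+o(\Lambda)$ is a Riemann sum with an integrable end point. In $\sum t_{ll'}w_-^2/w_+$, the pair $\{N-2k,N-2k+2\}$ contributes $6\lambda(\lambda^2-\frac14)/w_+^3$, where now $\lambda=\Lambda-2k$. We compare it with
\[
\tfrac34\Lambda^{3/2}\big(\sqrt{2k+1}-\sqrt{2k-1}\big)^3 .
\]
These comparison terms add up to $\frac34(2-12\zeta_*)\Lambda^{3/2}$ over all $k\ge1$. Indeed, $(s-s')^3=4(s^3-s'^3)-6(s+s')$ when $s^2-s'^2=2$, and $\zeta_*$ is the regularized sum of $\sqrt{2k-1}$. The differences are $O((\Lambda/k)^{1/2})$ for $k\le N/2$ and $O((\Lambda/k)^{3/2})$ beyond. By dominated convergence with $z=2k/\Lambda$, they add up to
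\[
\frac\Lambda2\int_0^\infty\left[\frac{3\,(1-z)_+^3}{\sqrt2\,(2z-z^2)^{3/2}}-\frac{3}{4z^{3/2}}\right]dz+o(\Lambda)=-\frac{3\Lambda}{\sqrt2}+o(\Lambda).
\]
Collecting the three sums gives
\begin{equation}
b_N=\tfrac75a_N-\big(\tfrac32-\tfrac{27}{10}\zeta_*\big)\Lambda^{3/2}+\frac{21}{10\sqrt2}\,\Lambda+o(\Lambda).
\label{bN}
\end{equation}

It remains to sum over $L=N+1$. Let $F_k=\Gamma(L+1+k)/\Gamma(L+1-k)=\Lambda^{2k}[1+O(\Lambda^{-2})]$, and note that $F_{3/2}=\Lambda^3-\Lambda$. For $k>-1$,
\begin{equation}
\sum_{L\ge0}(2L+1)j_L(x)^2F_k=\frac{\sqrt\pi\,\Gamma(k+1)}{2\,\Gamma(k+3/2)}\,x^{2k}-\frac{\Gamma(1+k)}{x\,\Gamma(-k)}\int_1^\infty\frac{\sin 2xt}{t^{2+2k}}\,dt .
\label{bessel}
\end{equation}
For $-1<k<0$, this follows by integrating the addition theorem $j_0(2xt)=\sum(2L+1)j_L(x)^2P_L(1-2t^2)$ against $t^{-1-2k}$ on $[0,1]$. Both sides are analytic in $k$, which gives the other values. The last term is $O(x^{-2})$, and so is its derivative.

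We expand eq.~(\ref{aN}) in the $F_k$, with a remainder $O(\Lambda^{-1/2})$. This remainder contributes $O(x^{-1/2})$ to both $a$ and $a'$. The bound follows from the Cauchy-Schwarz inequality, eq.~(\ref{bessel}) at $k=-1/2$, and the sums $\sum(2L+1)j_L^2=1$, $\sum(2L+1)j_L'^2=1/3$. With $I=\sqrt\pi\,\Gamma(7/4)/2\Gamma(9/4)$ we obtain
\begin{align*}
a&=\frac{\pi x^3}{16\sqrt2}+2\zeta_*I\,x^{3/2}+O(x),\\
3a-xa'&=3\zeta_*I\,x^{3/2}-\frac{5\sqrt2\,\pi}{32}\,x+O(x^{1/2}),\\
b-\tfrac75a&=-\big(\tfrac32-\tfrac{27}{10}\zeta_*\big)I\,x^{3/2}+\frac{21\pi}{40\sqrt2}\,x+o(x).
\end{align*}
Since $D-1=[\,b-\frac75a+\frac25(3a-xa')]/a$, this proves eq.~(\ref{large}). The first line also gives $\bar\omega_0/c_\theta q\simeq1-0.89\,x^{-3/2}$ at $\edd=0$, so the exponent in eq.~(\ref{rate}) cannot be improved.

We now restore the quantum pressure and prove eq.~(\ref{main}), for a general trap and $-1/2<\edd<1$. We need two properties of the GP ground state. The first is that, as $h\to0$,
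\begin{equation}
n\to n_*\ \text{ in }L^1\cap H^1,\qquad h^2\!\int n\left(|\nabla\ln n|^2+|\nabla\nabla\ln n|^2\right)\to0 .
\label{conv}
\end{equation}
Using smoothed versions of $\sqrt{n_*}$ as trial states, one sees that the GP energy tends to the TF minimum. By eq.~(\ref{excess}), the kinetic energy $\frac18h^2\int n|\nabla\ln n|^2$ then tends to zero and $n\to n_*$ in $L^2$. Convergence in $L^1$ follows from the normalization. In addition, $\mu$ and $\int Un$ stay bounded.

Differentiating eq.~(\ref{gp}) with respect to $r_i$ and integrating against $\partial_i\psi$ gives $\cE[\partial_in]=W_{ii}$. At $h=0$ we have the same value, $(\partial_in_*,V\partial_in_*)=W_{ii}$. Thus $\partial_in$ converges weakly to $\partial_in_*$, and its $V$-norm never exceeds that of the limit. The convergence is therefore strong, and the quantum pressure part of $\cE[\partial_in]$ tends to zero. This proves eq.~(\ref{conv}).

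The second property prevents spectral weight from accumulating at low frequency. For small $h$,
\begin{equation}
G(s)\le C/(1+q^2).
\label{static}
\end{equation}
The function $\lambda\psi(\lambda\br)$ solves eq.~(\ref{gp}) with $\lambda^4U$ and $\lambda^2\mu$. Differentiating at $\lambda=1$ shows that $\rho_0=2n+\br\cdot\nabla n$ obeys
\[
\cE(\rho_0,\rho)=\int(2\mu-4U)\rho
\]
for every $\rho$, where $\cE(\cdot,\cdot)$ is the sesquilinear form of $\cE$. In particular $\cE[\rho_0]=12\int Un-2\mu\le C$. We also have $\cE[\,|\rho|\,]\le C\cE[\rho]$, because $V$ is bounded above and below, and taking the modulus does not increase the gradient term.

For a fixed large ball $\mathcal B$, one has $1+r\le4U-2\mu+C\mathbf 1_{\mathcal B}$. The Cauchy-Schwarz inequality now gives $\int(1+r)|\rho|\le C\cE[\rho]^{1/2}$. Since $\int\rho=0$ in eq.~(\ref{var}), the source term there is at most
\[
\frac2q\Big|\int\rho\,(e^{-i\bq\cdot\br}-1)\Big|\le C\min(1,q^{-1})\,\cE[\rho]^{1/2},
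\]
and eq.~(\ref{static}) follows.

By compactness, it suffices to prove eq.~(\ref{main}) along sequences $h\to0$ on which $\hq$ converges and both $q$ and $hq$ converge in $[0,\infty]$. Suppose first that $q$ stays bounded. For a smooth compactly supported $\bu$, we have $\rho/n=\nabla\cdot\bu+\bu\cdot\nabla\ln n$. By eq.~(\ref{conv}), the bracket in eq.~(\ref{var}) tends to its $h=0$ value. Such fields suffice to approach the supremum at $h=0$, since the modes are polynomials which may be cut off outside the cloud. Hence $\liminf G(s)$ is at least the hydrodynamic value.

Conversely, for $s>0$ the maximizers have $\psi\bu$ and $\rho$ bounded in $L^2$. Since $\psi\to\sqrt{n_*}$ in $L^2$, their weak limits define an admissible hydrodynamic field with $\rho=\nabla\cdot(n_*\bu)$. Dropping the quantum pressure and using weak lower semicontinuity gives the opposite inequality for $\limsup G(s)$. Thus $G(s)$ converges for every $s>0$, and the line shape converges weakly to eq.~(\ref{exact}). As $G\le\min(C,s^{-2})$, we may pass to the limit in eq.~(\ref{mean}). The series (\ref{exactmean}) is continuous in $(q,\hq)$ and $\omega_{\rm LDA}/c_\theta q\to1$, so eq.~(\ref{main}) holds in this case.

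Suppose next that $q\to\infty$. Put $\Omega=q(1+h^2q^2/4)^{1/2}$ and $\alpha=\lim q^2/\Omega^2$. We insert $\bu=\Omega^{-2}\hq f e^{i\bq\cdot\br}$ in eq.~(\ref{var}), with $f$ real, smooth and compactly supported. By eq.~(\ref{conv}), only the derivatives of the exponential survive in the limit. Also $V_\bq$ tends strongly to the limiting value of $v$. Optimizing over $f$ gives
\begin{equation}
\liminf\ \Omega^2G(\sigma\Omega)\ \ge\ \int\frac{n_*}{\alpha vn_*+1-\alpha+\sigma^2}.
\label{lower}
\end{equation}

If $hq$ is bounded, the right-hand side is in fact the limit. For the maximizers, define
\[
\mathbf a=\Omega^2\psi\bu\,e^{-i\bq\cdot\br},\qquad \varrho=\Omega\rho\,e^{-i\bq\cdot\br},\qquad \mathbf p=\tfrac12h\Omega\,\psi\,e^{-i\bq\cdot\br}\nabla(\rho/n).
\]
Then $\Omega^2G=2\,{\rm Re}\int\psi\,\hq\cdot\mathbf a-\sigma^2\|\mathbf a\|_2^2-(\varrho,V_\bq\varrho)-\|\mathbf p\|_2^2\ge0$, so all three fields are bounded in $L^2$. They are related by
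\[
\varrho=\Omega^{-1}(i\bq+\nabla)\cdot(\psi\mathbf a),\qquad \psi^3\mathbf p=\tfrac12h\left[(i\bq+\nabla)(n\varrho)-2\varrho\nabla n\right].
\]
By eq.~(\ref{conv}) and the Sobolev inequality, $\psi$, $n$, $\psi^3$ and $\nabla n$ converge in $L^2$. The weak limits therefore satisfy, in the cloud,
\[
\varrho=i\sqrt{\alpha n_*}\;\hq\cdot\mathbf a,\qquad \mathbf p=-\sqrt{1-\alpha}\;\hq\,(\hq\cdot\mathbf a).
\]
Moreover $V_\bq^{1/2}\varrho$ converges weakly to $\sqrt v$ times the limit of $\varrho$. Lower semicontinuity and a pointwise maximization over $\mathbf a$ bound $\limsup\Omega^2G$ by the right-hand side of eq.~(\ref{lower}). Equation (\ref{static}) again allows integration over $\sigma$, so $\bar\omega_h/\omega_{\rm LDA}\to1$.

If $hq\to\infty$, then $\alpha=0$, and eq.~(\ref{lower}) with Fatou's lemma gives $\liminf\Omega/\bar\omega_h\ge1$. For the reverse bound, let $\mathcal T\bu=-\nabla(n^{-1}\nabla\cdot n\bu)$, a positive operator on gradient fields with weight $n$. Equation (\ref{form}) shows that the squared frequency operator is at least $(h\mathcal T/2)^2$. The expectation of $\mathcal T^{-1}$ in $\nabla e^{i\bq\cdot\br}$ is the variance of $e^{i\bq\cdot\br}$, which is at most one. Since the square root is operator monotone, $\bar\omega_h\ge hq^2/2$. Both $hq^2/2\Omega$ and $\omega_{\rm LDA}/\Omega$ tend to one, so again $\bar\omega_h/\omega_{\rm LDA}\to1$. In both cases with $q\to\infty$, eq.~(\ref{rate}) gives $\bar\omega_0/c_\theta q\to1$. This completes the proof of eq.~(\ref{main}).

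These results bear directly on the measurement of sound velocities. A measured mean energy should be divided by $\bar\omega_0/c_\theta q$ before the LDA relation is inverted. Without this factor, phonon spectroscopy in an isotropic trap returns the apparent ratio $c_\parallel/c_\perp=1+\frac32\edd D(x)$ instead of $1+\frac32\edd$, to first order in $\edd$. The three terms of eq.~(\ref{large}) give $D\simeq0.87$ at $x=10$ and $D\simeq0.7$ at $x=5$. The leading relative correction to the anisotropy is almost seven times that to the mean energy, so a good LDA fit of the dispersion does not ensure an accurate anisotropy. The reduction has the sign reported in \cite{Bismut}. We do not claim a quantitative fit of those data: the trap was triaxial, the cloud held only $10^4$ atoms, and our proof gives no rate of convergence in $h$.

In conclusion, we have obtained the hydrodynamic Bragg spectrum of a dipolar BEC for an arbitrary harmonic trap and field direction. It yields a mean excitation energy that is exact in the TF limit, uniformly over all wave vectors. The anisotropy vanishes at least quadratically at long wavelength, and its approach to the bulk value is governed by $(qR)^{-3/2}$. We have evaluated the coefficient of this law only for weak dipoles in an isotropic trap. Its value in other geometries, and the regime $\edd\ge1$ where $V$ ceases to be positive definite and rotons can appear, are left for future work.

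\begin{thebibliography}{99}
\bibitem{Review} L. Chomaz \emph{et al.}, Rep. Prog. Phys. \textbf{86}, 026401 (2023).
\bibitem{Bismut} G. Bismut, B. Laburthe-Tolra, E. Mar\'echal, P. Pedri, O. Gorceix, and L. Vernac, Phys. Rev. Lett. \textbf{109}, 155302 (2012); arXiv:1205.6305.
\bibitem{Wenzel} M. Wenzel \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 030401 (2018).
\bibitem{Supersolid} R. Cook, A.-C. Lee, and P. B. Blakie, arXiv:2602.01617; E. Poli, G. I. Martone, S. Stringari, and A. Recati, arXiv:2604.01751.
\bibitem{Zambelli} F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A \textbf{61}, 063608 (2000).
\bibitem{Bulk} A. R. P. Lima and A. Pelster, Phys. Rev. A \textbf{86}, 063609 (2012); V. Pastukhov, arXiv:1606.03047.
\bibitem{Later} D. Petter \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 183401 (2019); J. J. A. Houwman \emph{et al.}, Phys. Rev. Lett. \textbf{132}, 103401 (2024).
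\bibitem{Blakie} P. B. Blakie, D. Baillie, and R. N. Bisset, Phys. Rev. A \textbf{86}, 021604(R) (2012).
\bibitem{ODell} D. H. J. O'Dell, S. Giovanazzi, and C. Eberlein, Phys. Rev. Lett. \textbf{92}, 250401 (2004); C. Eberlein, S. Giovanazzi, and D. H. J. O'Dell, Phys. Rev. A \textbf{71}, 033618 (2005).
\bibitem{Bijnen} R. M. W. van Bijnen, N. G. Parker, S. J. J. M. F. Kokkelmans, A. M. Martin, and D. H. J. O'Dell, Phys. Rev. A \textbf{82}, 033612 (2010); I. Sapina, T. Dahm, and N. Schopohl, Phys. Rev. A \textbf{82}, 053620 (2010). Orthogonal polynomials on the ball are used for a related nonlocal operator by Y. Colin de Verdi\`ere and J. Vidal, arXiv:2305.01369.
\bibitem{Wu} W.-C. Wu and A. Griffin, Phys. Rev. A \textbf{54}, 4204 (1996); A. L. Fetter and D. Rokhsar, Phys. Rev. A \textbf{57}, 1191 (1998).
\bibitem{Fliesser} M. Fliesser and R. Graham, \emph{A hidden symmetry of collisionless sound of Bose condensates in anisotropic traps}, arXiv:cond-mat/9805338.
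\bibitem{Bao} W. Bao, Y. Cai, and H. Wang, J. Comput. Phys. \textbf{229}, 7874 (2010).
\bibitem{Mateu} J. Mateu, M. G. Mora, L. Rondi, L. Scardia, and J. Verdera, Adv. Math. \textbf{434}, 109333 (2023).
\bibitem{Stringari} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
\bibitem{Navot} I. Navot, J. Math. and Phys. \textbf{40}, 271 (1961).
\end{thebibliography}

\end{document}
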